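\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,array,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}
\title{Exponentially tight sphere-packing bounds on the size of single deletion correcting codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Varshamov-Tenengolts codes correct a single deletion and contain at least $2^n/(n+1)$ binary strings of length $n$.
The best previous upper bound for general $n$, due to Cullina and Kiyavash, exceeds this quantity by a term of order $2^n/n^3$.
They asked whether the excess in the sphere-packing linear program is in fact exponentially smaller than $2^n$.
We show that it is: every single deletion correcting code has at most $2^n/(n+1)+\frac12(5/2)^{n/2}$ codewords.
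We obtain the bound by integrating a differential equation that couples the deletion channels of all lengths.
The method also determines the value of the linear program for every fixed alphabet, up to an exponentially small relative error.
Finally, we show that in the binary case the value of the program exceeds the size of the Varshamov-Tenengolts code by an exponentially large amount, so this program cannot certify that these codes are optimal at large lengths.
\end{abstract}

\section{Introduction}
The binary single deletion channel is regular on only one side.
Every output of length $n-1$ can come from exactly $n+1$ inputs, but the number of outputs available to an input is its number of runs, which ranges from $1$ to $n$.
If the inputs also had a common degree, sphere-packing would limit a code to $2^n/(n+1)$ codewords.
The Varshamov-Tenengolts (VT) codes \cite{vt}, which Levenshtein showed to correct one deletion \cite{lev}, are at least this large.
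They are conjectured to be optimal \cite{sloane}.
This has been verified for $n\le 11$, most recently by integer programming \cite{no,nakasho}.

For general $n$, the known upper bounds come from fractional coverings.
Let $A_n$ be the $n$-bit single deletion channel and let $\kappa^*(A_n)$ be the weight of its smallest fractional covering.
Levenshtein's argument shows that $\kappa^*(A_n)$ is asymptotic to $2^n/(n+1)$ \cite{lev}.
Kulkarni and Kiyavash gave each output the reciprocal of its number of runs and obtained, for $n \ge 2$,
\begin{equation}
\kappa^*(A_n)\le \frac{2^n-2}{n-1} \label{eq:kk}
\end{equation}
\cite{kk}.
Fazeli, Vardy, and Yaakobi refined this covering, but the relative error remained of order $n^{-1}$ \cite{fvy}.
Cullina and Kiyavash used two steps of their local degree iteration to prove
\begin{equation}
\kappa^*(A_n)\le \frac{2^n}{n+1}\left(1+\frac{26}{n(n-1)}\right) \label{eq:ck}
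\end{equation}
\cite[Theorem 2]{ck}.
To our knowledge, no better asymptotic bound has appeared since.
They asked whether $\kappa^*(A_n)\le \frac{2^n}{n+1}+O(2^{\theta n})$ for some $\theta<1$.

In this paper, we answer that question.
We prove that for all $n\ge2$,
\begin{equation}
\kappa^*(A_n)\le \frac{2^n}{n+1}+\frac12\left(\frac52\right)^{n/2}, \label{eq:main}
\end{equation}
so one can take $\theta=0.661$.
Instead of correcting a covering one step at a time, we build it as the integral of a solution to a linear differential equation.
The amount by which it fails to cover each input exactly once is the final value of the solution, and this is exponentially small on average.

We analyze the equation using power series in noncommuting variables.
The algebra involved is known in other contexts.
For the binary alphabet, the operator that describes the channel is the pyramid operator of Ehrenborg and Readdy \cite{er}.
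It is also multiplication by the quasisymmetric function of degree one, as in the work of Gnedin and Olshanski on the subword order \cite{go}.
Our closed form solution was suggested by this connection, and it resembles the generating functions of Stanley \cite{stanley} and Ehrenborg \cite{ehr} for the $cd$-index of a simplex.
We verify directly all of the identities that we use.

We make three contributions.
The first is the bound \eqref{eq:main}, together with the consequence that every optimal code is very nearly perfect.
The second is an exponentially tight estimate of the sphere-packing bound for every alphabet.
The third is a lower bound on $\kappa^*(A_n)$, which shows that $\theta$ cannot be smaller than $0.338$.
It also confirms, for large $n$, the expectation in \cite{ck} that this linear program cannot settle the optimality of the VT codes.

In Section~\ref{sec:lp}, we extract an upper bound from an approximate covering.
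In Section~\ref{sec:flow}, we introduce the differential equation and apply it to the $q$-ary and binary channels.
In Section~\ref{sec:lower}, we prove the lower bound.

\section{Linear Programs and Approximate Coverings}
\label{sec:lp}
\subsection{Notation}
We write $\one$ and $\zero$ for the all-ones and all-zeros vectors and $\|\cdot\|$ for the Euclidean norm.
Inequalities between vectors hold entrywise.
The set of strings of length $n$ over an alphabet $\Sigma$ is $\Sigma^n$.

\subsection{Channels and fractional packings}
We use the terminology of \cite{ck}.
A \emph{channel} is a matrix $A\in\{0,1\}^{X\times Y}$ with no zero row or column, where $A_{x,y}=1$ means that the input $x$ can produce the output $y$.
The row sums are the input degrees and the column sums are the output degrees.
A \emph{code} is a set of inputs, no two of which can produce the same output.
The maximum size of a code is $p(A)$.

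\begin{definition}
A fractional packing is a vector $w\in\R^X$ with $w\ge\zero$ and $A^Tw\le\one$.
A fractional covering is a vector $z\in\R^Y$ with $z\ge\zero$ and $Az\ge\one$.
The minimum of $\one^Tz$ over fractional coverings is $\kappa^*(A)$.
\end{definition}
By duality, $\kappa^*(A)$ is also the maximum of $\one^Tw$ over fractional packings.
The indicator of a code is a fractional packing, so $p(A)\le\kappa^*(A)$.
Every fractional packing satisfies $w\le\one$.

\subsection{Approximate coverings}
The vectors that we construct will violate the covering constraints slightly.
The next lemma accounts for the violations.

\begin{lemma}
\label{lem:residual}
Suppose that every output of $A$ has degree $d$.
Let $z\in\R^Y$ be arbitrary and let $\delta=\one-Az$.
Let $w$ be a fractional packing and let $\eta=\one-A^Tw$.
Then $\zero\le\eta\le\one$ and
\begin{equation}
\one^Tw=\frac{|X|-\one^T\delta}{d}+\delta^Tw-\eta^Tz. \label{eq:residual}
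\end{equation}
\end{lemma}
\begin{IEEEproof}
The bounds on $\eta$ follow from the definition of a packing.
We have $\one^Tw=w^T(Az+\delta)=(\one-\eta)^Tz+\delta^Tw$ and $d\,\one^Tz=\one^TAz=|X|-\one^T\delta$.
\end{IEEEproof}
The vector $\one/d$ is a fractional packing, so $\kappa^*(A)\ge|X|/d$.
To show that this is almost exact, we need a $z$ for which both $\delta$ and the negative part of $z$ are small.

\section{The Continuous Covering Algorithm}
\label{sec:flow}
Let $|\Sigma|=q\ge2$.
For $n\ge1$, let $A_{q,n}$ be the channel with inputs $\Sigma^n$ and outputs $\Sigma^{n-1}$ that deletes one symbol.
Thus $A_n=A_{2,n}$.
An input of length $n$ has degree at most $n$.

\subsection{The deletion channel as an operator}
Regard the symbols of $\Sigma$ as noncommuting variables and strings as monomials, with the empty string equal to $1$.
For a formal power series $F=\sum_xF_x\,x$, let $F^{(n)}\in\R^{\Sigma^n}$ be the vector of coefficients of the strings of length $n$.
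Let $c$ be the sum of all the symbols.
Every coefficient of $(1-c)^{-1}$ is equal to one.

\begin{definition}
Let $\partial$ be the linear map on series that acts term by term, obeys $\partial(GH)=(\partial G)H+G(\partial H)$, and has $\partial\alpha=(c-\alpha)\alpha$ for each $\alpha\in\Sigma$.
Define
\begin{equation*}
UF=\partial F+Fc.
\end{equation*}
\end{definition}
It follows immediately that
\begin{equation}
U(GH)=(\partial G)H+G(UH). \label{eq:leibniz}
\end{equation}

\begin{lemma}
\label{lem:operator}
For $n\ge1$, $(UF)^{(n)}=A_{q,n}F^{(n-1)}$.
Every output of $A_{q,n}$ has degree $(q-1)n+1$.
\end{lemma}
\begin{IEEEproof}
Let $y\in\Sigma^{n-1}$.
The terms of $Uy$ come from inserting a symbol either at the end of $y$ or immediately before a different symbol.
These are exactly the insertions in which the new symbol is the last one in its run.
Deletions from different runs of $x$ give different strings, so each $x$ that can produce $y$ appears exactly once.
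There are $(q-1)(n-1)+q$ terms.
\end{IEEEproof}

The idea of the algorithm is as follows.
The covering of \cite{kk} gives weight $1/r$ to an output with $r$ runs, and $1/r$ is approximately $\int_0^{s_0}\exp(-sr)\,ds$.
We replace the number $r$ in this formula by the operator $U$.
Define
\begin{equation*}
E_s=\exp(-sU)(1-c)^{-1}=\sum_{k\ge0}\frac{(-s)^k}{k!}U^k(1-c)^{-1}.
\end{equation*}
Because $U$ increases lengths, each coefficient of $E_s$ is a polynomial in $s$.
We have $E_0^{(n)}=\one$ and $\frac{d}{ds}E_s^{(n)}=-A_{q,n}E_s^{(n-1)}$.
Consequently,
\begin{equation}
A_{q,n}\int_0^{s_0}E_s^{(n-1)}ds=\one-E_{s_0}^{(n)}. \label{eq:integral}
\end{equation}

\subsection{Application to the $q$-ary single deletion channel}
The lemmas in this subsection and the next are proved in Appendix A.

\newcommand{\lemqtext}{For $0\le s\le 1/6$, every coefficient of $E_s$ is positive.
For $n\ge1$, $\one^TE_{1/6}^{(n)}\le2\left(\frac{5q+1}{6}\right)^n$.}
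\begin{lemma}
\label{lem:q}
\lemqtext
\end{lemma}

\begin{theorem}
\label{thm:q}
For $q\ge2$ and $n\ge1$,
\begin{equation*}
0\le\kappa^*(A_{q,n})-\frac{q^n}{(q-1)n+1}\le2\left(\frac{5q+1}{6}\right)^n.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
The first inequality is the remark after Lemma~\ref{lem:residual}.
For the second, let $z=\int_0^{1/6}E_s^{(n-1)}ds$.
By \eqref{eq:integral}, $\delta=E_{1/6}^{(n)}$.
By Lemma~\ref{lem:q}, $z$ and $\delta$ are nonnegative.
Since $w\le\one$, \eqref{eq:residual} gives $\one^Tw\le\frac{q^n}{(q-1)n+1}+\one^T\delta$ for every fractional packing $w$.
\end{IEEEproof}

Because $(5q+1)/6<q$, the relative error is exponentially small for every fixed $q$.
In comparison, the bound $\frac{q^n-q}{(q-1)(n-1)}$ of \cite{kk} has relative error of order $n^{-1}$.
The case $q=2$ already answers the question of Cullina and Kiyavash, with an error term of $2(11/6)^n$.

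\subsection{Application to the binary single deletion channel}
To get a smaller error term, we will follow the equation beyond the point at which its solution stops being positive.
This requires a closed form.

Let $\Sigma=\{a,b\}$, $c=a+b$, and $e=a-b$.
For $0\le h<1$, define even power series in a variable $u$ by
\begin{equation*}
B(u)=\frac{\tanh(hu)}{u},\qquad \phi(u)=\frac{1-u^2B(u)}{1-B(u)}.
\end{equation*}
The constant term of $\phi$ is $1/(1-h)$, so we can define
\begin{equation*}
F_h=(\phi(e)-c)^{-1}.
\end{equation*}
This series satisfies the same equation as $E_{2h}$, except at the empty string.

\newcommand{\lemflowtext}{We have $F_0=(1-c)^{-1}$ and $F_h^{(0)}=1-h$.
For $n\ge1$,
\begin{equation*}
\frac{d}{dh}F_h^{(n)}=-2A_nF_h^{(n-1)}.
\end{equation*}}
\begin{lemma}
\label{lem:flow}
\lemflowtext
\end{lemma}

Let $h_0=0.16$ and $h_1=0.35$.
We control the solution entry by entry up to $h_0$, and in the Euclidean norm from $h_0$ to $h_1$.

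\newcommand{\lempostext}{For $0\le h\le h_0$, every coefficient of $F_h$ is positive.
For $k\ge4$,
\begin{equation*}
2\int_0^{h_0}F_h^{(k)}dh\ge\frac{1}{2k}\one.
\end{equation*}}
\begin{lemma}
\label{lem:pos}
\lempostext
\end{lemma}

\newcommand{\lemnormtext}{For $n\ge0$ and $h_0\le h\le h_1$, we have $\one^TF_h^{(n)}=2^n(1-h)^{n+1}$,
\begin{equation*}
\|F_h^{(n)}\|^2\le2^n\left(\tfrac34\right)^{n+1},\quad\text{and}\quad
\|F_{h_1}^{(n)}\|^2\le2^n\left(\tfrac58\right)^{n+1}.
\end{equation*}}
\begin{lemma}
\label{lem:norm}
\lemnormtext
\end{lemma}

\begin{theorem}
\label{thm:main}
For $n\ge5$,
\begin{equation}
\kappa^*(A_n)\le\frac{2^n}{n+1}+\sqrt{\frac{5\,(5/2)^n}{8(n-1)}}+\frac{n-1}{27}\left(\frac32\right)^n. \label{eq:sharp}
\end{equation}
For all $n\ge2$,
\begin{equation*}
p(A_n)\le\kappa^*(A_n)\le\frac{2^n}{n+1}+\frac12\left(\frac52\right)^{n/2}.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
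Let $n\ge5$ and define
\begin{equation*}
z=2\int_0^{h_1}F_h^{(n-1)}dh,\qquad R=2\int_{h_0}^{h_1}F_h^{(n-1)}dh.
\end{equation*}
By Lemma~\ref{lem:flow}, $\delta=\one-A_nz=F_{h_1}^{(n)}$.
Let $w$ be a fractional packing.
We bound the three terms of \eqref{eq:residual}.

First, $\one^T\delta\ge0$ by Lemma~\ref{lem:norm}, so the first term is at most $2^n/(n+1)$.

Second, $\zero\le w\le\one$ and \eqref{eq:kk} give $\|w\|^2\le\one^Tw\le2^n/(n-1)$.
By the Cauchy-Schwarz inequality and Lemma~\ref{lem:norm},
\begin{equation}
\delta^Tw\le\|\delta\|\,\|w\|\le\sqrt{\frac{5\,(5/2)^n}{8(n-1)}}. \label{eq:second}
\end{equation}

Third, let $m=\frac{1}{2(n-1)}$.
By Lemma~\ref{lem:pos}, $z_y\ge m+R_y$.
Since $(R_y+2m)^2\ge0$, this implies $-z_y\le R_y^2/(4m)$.
By the triangle inequality and Lemma~\ref{lem:norm},
\begin{equation}
\|R\|^2\le(0.38)^2\,2^{n-1}\left(\tfrac34\right)^n=0.0722\left(\tfrac32\right)^n. \label{eq:R}
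\end{equation}
Since $\zero\le\eta\le\one$,
\begin{equation*}
-\eta^Tz\le\frac{n-1}{2}\|R\|^2\le\frac{n-1}{27}\left(\frac32\right)^n.
\end{equation*}
This proves \eqref{eq:sharp}.

The two error terms in \eqref{eq:sharp} add up to $(5/2)^{n/2}$ times
\begin{equation*}
\sqrt{\frac{5}{8(n-1)}}+\frac{n-1}{27}\left(\frac{9}{10}\right)^{n/2}.
\end{equation*}
For $n\ge11$, the first summand is at most $1/4$.
The second is largest at $n=20$, where it is less than $0.246$.
For $2\le n\le10$, direct evaluation shows that the second claim follows from \eqref{eq:kk}.
\end{IEEEproof}

The bound \eqref{eq:main} is smaller than \eqref{eq:ck} exactly when $(8/5)^{n/2}>(n^3-n)/52$, which holds for all $n\ge24$.
At $n=24$, the largest length tabulated in \cite{ck}, the VT code has $671092$ codewords and the best upper bound listed is $697865$.
From \eqref{eq:sharp} we get $695254$.

The VT codes are perfect: each output can be produced from some codeword \cite{sloane}.
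Any code of competitive size must come very close to having this property.

\begin{corollary}
If a code for $A_n$ has at least $\frac{2^n}{n+1}$ codewords, then all but $O(\sqrt n\,(5/2)^{n/2})$ of the $2^{n-1}$ outputs can be produced from a codeword.
\end{corollary}
\begin{IEEEproof}
Let $w$ be the indicator of the code, so $\eta$ is the indicator of the unused outputs.
With the notation of the previous proof, \eqref{eq:residual} gives $\eta^Tz\le\delta^Tw$.
Since $(R_y+m)^2\ge0$, we have $z_y\ge\frac m2-\frac{R_y^2}{2m}$.
Thus
\begin{equation*}
\one^T\eta\le4(n-1)\left(\delta^Tw+(n-1)\|R\|^2\right),
\end{equation*}
and the claim follows from \eqref{eq:second} and \eqref{eq:R}.
\end{IEEEproof}

\section{Lower Bounds on the Linear Program}
\label{sec:lower}
We will build fractional packings by perturbing the uniform one.
Call $v\in\R^{\{a,b\}^n}$ \emph{balanced} if $A_n^Tv=\zero$ and $|v_x|\le1$ for all $x$.
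In this case $(\one+v)/(n+1)$ is a fractional packing, so
\begin{equation}
\kappa^*(A_n)\ge\frac{2^n+\one^Tv}{n+1}. \label{eq:balanced}
\end{equation}

\subsection{Products of balanced vectors}
Identify vectors with homogeneous polynomials in $a$ and $b$.
The product $vcv'$ corresponds to the multiplication of noncommutative symmetric functions \cite{gelfand}, and the next lemma is a form of the standard fact that $A^T$ acts on that algebra as a derivation.

\begin{lemma}
\label{lem:product}
Let $v$ and $v'$ be balanced, with lengths $n,n'\ge1$.
Then $v''=vcv'$ is balanced, with length $n+n'+1$, and $2\,\one^Tv''=(2\,\one^Tv)(2\,\one^Tv')$.
\end{lemma}
\begin{IEEEproof}
For each symbol $\alpha$, the entry of $v''$ at $x\alpha x'$ is $v_xv'_{x'}$.
This gives the bound on the entries and the formula for their sum.

Write an output as $y\alpha\beta y'$, where $\alpha$ and $\beta$ are symbols, $y\alpha$ has length $n$, and $\beta y'$ has length $n'$.
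From the definition of $U$,
\begin{IEEEeqnarray*}{rCl}
U(y\alpha\beta y')&=&(Uy)\,\alpha\,(\beta y')+(y\alpha)\,\beta\,(Uy')\\
&&+\;(y\alpha)(c-\beta-\alpha)(\beta y').
\end{IEEEeqnarray*}
The first term is orthogonal to $vcv'$ because $v$ is orthogonal to $Uy$.
The second is orthogonal because $v'$ is orthogonal to $Uy'$.
The third is orthogonal because the coefficients of $c-\beta-\alpha$ sum to zero.
\end{IEEEproof}

The vector $aa+bb-ab$ is balanced and its entries sum to one.
We need one more example, which is given in Appendix A.

\newcommand{\lemsixtext}{There is a balanced vector $v$ of length $6$ with $\one^Tv=31/12$.}
\begin{lemma}
\label{lem:six}
\lemsixtext
\end{lemma}

\begin{theorem}
\label{thm:lower}
Let $\mu=(31/6)^{1/7}\approx1.2644$.
For $n\ge11$,
\begin{equation*}
\kappa^*(A_n)\ge\frac{2^n+\frac12\mu^n}{n+1}.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
Every integer $n+1\ge12$ can be written as $7i+3j$ with $i\ge0$ and $0\le j\le6$.
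Use Lemma~\ref{lem:product} to combine $i$ copies of the vector from Lemma~\ref{lem:six} and $j$ copies of $aa+bb-ab$.
The result is a balanced vector $v$ of length $n$ with $2\,\one^Tv=\mu^{7i}2^j$.
The inequality $2^j\ge\mu^{3j-1}$ holds at $j=0$, and it holds at $j=6$ because $\mu^{17}<1.27^{17}<64$.
After taking logarithms it is linear in $j$, so it also holds in between.
Thus $2\,\one^Tv\ge\mu^n$ and we can apply \eqref{eq:balanced}.
\end{IEEEproof}

\subsection{Comparison with the VT codes}
The largest VT code of length $n$ has size
\begin{equation*}
|VT_0(n)|=\frac{1}{2(n+1)}\sum_{\substack{k\mid n+1\\ k\text{ odd}}}\varphi(k)\,2^{(n+1)/k},
\end{equation*}
where $\varphi$ is Euler's function \cite{sloane}.

\begin{corollary}
$\kappa^*(A_n)-|VT_0(n)|=\Omega(\mu^n/n)$.
\end{corollary}
\begin{IEEEproof}
Since $\sum_{k\mid n+1}\varphi(k)=n+1$, we have $|VT_0(n)|\le\frac{2^n}{n+1}+2^{(n-2)/3}$.
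Since $(31/6)^3>2^7$, we have $\mu>2^{1/3}$.
Now apply Theorem~\ref{thm:lower}.
\end{IEEEproof}

\section{Conclusion}
For every fixed alphabet, the sphere-packing bound for one deletion equals the number of inputs divided by the output degree, up to an exponentially small relative error.
In the binary case, $\kappa^*(A_n)-\frac{2^n}{n+1}$ lies between $2^{0.338n}$ and $2^{0.661n}$ for large $n$.
Thus the VT codes are within an additive $2^{0.661n}$ of optimal.
We have not determined the exact exponent, and the conjecture that the VT codes are exactly optimal remains open.
A proof of that conjecture will need more than the linear program for $A_n$.

\appendices
\section{Proofs}
\newtheorem*{LQ}{Lemma \ref{lem:q}}
\newtheorem*{LF}{Lemma \ref{lem:flow}}
\newtheorem*{LP}{Lemma \ref{lem:pos}}
\newtheorem*{LN}{Lemma \ref{lem:norm}}
\newtheorem*{LS}{Lemma \ref{lem:six}}

\begin{LQ}
\lemqtext
\end{LQ}
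\begin{IEEEproof}
Iterating \eqref{eq:leibniz} gives
\begin{equation*}
\exp(-sU)(GH)=(\exp(-s\partial)G)(\exp(-sU)H).
\end{equation*}
Apply this to $(1-c)^{-1}=1+c(1-c)^{-1}$ to obtain
\begin{equation}
E_s=\exp(-sU)1+(\exp(-s\partial)c)\,E_s. \label{eq:renewal}
\end{equation}
The polynomial $U^k1$ is homogeneous of degree $k$.
Its coefficients lie in $[0,k!]$ because a string of length $j$ has input degree at most $j$.
The polynomial $\partial^kc$ is homogeneous of degree $k+1$.
Its coefficients also lie in $[0,k!]$, because $\partial$ can create a string of length $j+1$ only by inserting one of its first $j$ symbols.

Fix a string, let $f_j$ be the coefficient in $E_s$ of its suffix of length $j$, and let $f_{-1}=1$.
Then $f_0=1$, and for $j\ge1$, \eqref{eq:renewal} gives
\begin{equation*}
|f_j-f_{j-1}|\le\sum_{k=1}^js^k|f_{j-1-k}|.
\end{equation*}
Suppose that $f_i\ge f_{i-1}/2>0$ for $0\le i<j$.
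Then $f_{j-1-k}\le2^kf_{j-1}$, so the sum is at most $\frac{2s}{1-2s}f_{j-1}\le f_{j-1}/2$.
Hence $f_j\ge f_{j-1}/2$, and positivity follows by induction.

Now let $s=1/6$, $\gamma=1/(q-1)$, and $\xi=s(q-1)/q$.
Using the output degrees from Lemma~\ref{lem:operator},
\begin{IEEEeqnarray*}{rCl}
\one^TE_s^{(n)}&=&\sum_{k=0}^n\frac{(-s)^k}{k!}q^{n-k}\prod_{i=0}^{k-1}((q-1)(n-i)+1)\\
&=&q^n\sum_{k=0}^n\binom{n+\gamma}{k}(-\xi)^k.
\end{IEEEeqnarray*}
The last sum is a Taylor polynomial for $(1-\xi)^{n+\gamma}$.
Because $0<\gamma\le1$ and $\xi<1/6$, the Lagrange remainder has absolute value at most
\begin{equation*}
\binom{n+\gamma}{n+1}\frac{\xi^{n+1}}{1-\xi}\le\xi^n\le(1-\xi)^n.
\end{equation*}
Thus $\one^TE_s^{(n)}\le2q^n(1-\xi)^n$, and $q(1-\xi)=(5q+1)/6$.
\end{IEEEproof}

\begin{LF}
\lemflowtext
\end{LF}
\begin{IEEEproof}
At $h=0$ we have $\phi=1$, and the constant term of $F_h$ is $1/\phi(0)=1-h$.
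Use a dot for the derivative with respect to $h$.
From $\dot B=1-u^2B^2$ we get
\begin{equation*}
\dot\phi=\frac{(1-u^2)(1-u^2B^2)}{(1-B)^2}=\phi^2-u^2.
\end{equation*}
From now on write $\phi$ for $\phi(e)$ and $F$ for $F_h$.
Differentiating the inverse gives $\dot F=-F(\phi^2-e^2)F$.

Since $\partial a=ba$ and $\partial b=ab$,
\begin{equation*}
2\,\partial c=c^2-e^2,\qquad 2\,\partial e=ce-ec.
\end{equation*}
By the product rule, the second identity extends to all powers of $e$, so $2\,\partial\phi=c\phi-\phi c$.
We also have $\partial F=-F(\partial\phi-\partial c)F$ and $Fc=Fc(\phi-c)F$.
Therefore
\begin{IEEEeqnarray*}{rCl}
2\,UF&=&F\left(\phi c-c\phi+c^2-e^2+2c(\phi-c)\right)F\\
&=&F\left(\phi^2-e^2-(\phi-c)^2\right)F\\
&=&-\dot F-1.
\end{IEEEeqnarray*}
The claim follows from Lemma~\ref{lem:operator}.
\end{IEEEproof}

\begin{LP}
\lempostext
\end{LP}
\begin{IEEEproof}
Multiply $(\phi(e)-c)F_h=1$ on the left by $1-B(e)$ and rearrange:
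\begin{equation}
(1-c)F_h-1=-B(e)\,G,\quad G=1+(c-e^2)F_h. \label{eq:G}
\end{equation}
Fix a string and let $f_j$ and $g_j$ be the coefficients of its suffix of length $j$ in $F_h$ and $G$.
Let $f_{-1}=1$ and $f_{-2}=0$.
Every string of length $k$ has coefficient $\pm1$ in $e^k$, so $|g_j|\le|f_{j-1}|+|f_{j-2}|$ for all $j\ge0$.

Write $\tan u=\sum_{i\ge0}\tau_iu^{2i+1}$, where each $\tau_i$ is positive.
Then $B(e)=\sum_i(-1)^i\tau_ih^{2i+1}e^{2i}$, so \eqref{eq:G} gives, for $j\ge0$,
\begin{equation*}
|f_j-f_{j-1}|\le\sum_{0\le2i\le j}\tau_ih^{2i+1}|g_{j-2i}|.
\end{equation*}
Suppose that $f_l\ge f_{l-1}/2$ and $f_l>0$ for $-1\le l<j$.
This is true when $j=0$.
Then $|g_{j-2i}|\le3\cdot4^if_{j-1}$, so
\begin{equation*}
|f_j-f_{j-1}|\le\tfrac32\tan(2h)f_{j-1}\le\tfrac12f_{j-1},
\end{equation*}
because $\tan(0.32)<0.332<1/3$.
Hence $f_j\ge f_{j-1}/2>0$, which completes the induction.

By positivity and Lemma~\ref{lem:flow}, each coefficient of $F_h$ is decreasing on $[0,h_0]$, so it is at most one there.
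The input degrees of $A_k$ are at most $k$, so Lemma~\ref{lem:flow} also gives $F_h^{(k)}\ge(1-2kh)\one$ on this interval.
For $k\ge4$ we have $\frac1{2k}\le h_0$.
Integrating this bound over $[0,\frac1{2k}]$ and using positivity on $[\frac1{2k},h_0]$ proves the second claim.
\end{IEEEproof}

\begin{LN}
\lemnormtext
\end{LN}
\begin{IEEEproof}
Write $1/\phi(u)=\psi(u^2)$, where $\psi(\omega)=\sum_{j\ge0}\psi_j\omega^j$ and $\psi_0=1-h$.
Then
\begin{equation*}
F_h=\sum_{k\ge0}\psi(e^2)\left(c\,\psi(e^2)\right)^k.
\end{equation*}
The $2^n$ words of length $n$ in $c$ and $e$ are the Walsh basis of $\R^{\{a,b\}^n}$.
They are orthogonal, each has squared norm $2^n$, and $c^n=\one$.
The word $e^{2j_0}c\,e^{2j_1}c\cdots c\,e^{2j_k}$ has coefficient $\psi_{j_0}\cdots\psi_{j_k}$ in $F_h$, and all other words have coefficient zero.
The coefficient of $c^n$ is $(1-h)^{n+1}$, which proves the first claim.

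The length $n$ of the word above satisfies $n+1=\sum_i(2j_i+1)$.
Hence $\|F_h^{(n)}\|^2=2^nS_{n+1}$, where $S_0=1$ and, for $N\ge1$,
\begin{equation*}
S_N=\sum_{2j+1\le N}\psi_j^2S_{N-2j-1}.
\end{equation*}
For $t>0$, let $\Gamma(t)=\sum_j\psi_j^2t^{2j}$.
If $\Gamma(t)\le1/t$, then $S_N\le t^{-N}$ by induction.
So it is enough to show that $\Gamma(4/3)\le3/4$ for $h_0\le h\le h_1$ and that $\Gamma(8/5)\le5/8$ for $h=h_1$.

Let $4/3\le t\le8/5$ and let $\omega=u^2$ be complex with $|\omega|\le t$.
Write
\begin{equation*}
h/B(u)=hu\coth(hu)=1+h^2\omega/3+\rho(\omega).
\end{equation*}
The coefficient of $y^{2k}$ in $y\coth y$ has absolute value $2\zeta(2k)/\pi^{2k}$, and $2\zeta(4)/\pi^4=1/45$.
Since $h^2t\le0.196$,
\begin{equation*}
|\rho(\omega)|\le\frac{0.196^2}{45(1-0.196/\pi^2)}<0.001.
\end{equation*}
Let $\lambda=h-h^2/3$, so $0.15\le\lambda\le0.31$.
Substituting into $\psi=\frac{h/B-h}{h/B-h\omega}$ gives
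\begin{equation*}
\psi(\omega)=1-h+h\,\frac{(1-\lambda)\omega+\rho(\omega)}{1-\lambda\omega+\rho(\omega)}.
\end{equation*}
We have $|1-\lambda\omega|\ge1/2$, so $\psi$ is analytic on the closed disc $|\omega|\le t$.
On its boundary we also have $|(1-\lambda)\omega|\ge1/2$.
Thus on the boundary,
\begin{equation*}
|\psi(\omega)-\psi_0|\le\frac{1.002}{0.998}\cdot\frac{ht(1-\lambda)}{|1-\lambda\omega|}.
\end{equation*}
The mean of $|1-\lambda\omega|^{-2}$ over the circle is $(1-\lambda^2t^2)^{-1}$, so Parseval's identity gives
\begin{equation}
\Gamma(t)\le(1-h)^2+1.01\,h^2t^2\frac{(1-\lambda)^2}{1-\lambda^2t^2}. \label{eq:gamma}
\end{equation}

For $h=h_1$ and $t=8/5$, we have $0.309\le\lambda\le0.31$, so
\begin{equation*}
\Gamma(t)\le0.4225+1.01\cdot0.3136\cdot\frac{0.691^2}{1-0.496^2}<0.624<\frac58.
\end{equation*}

For $t=4/3$, the convex function $(1-\lambda)^2-0.77(1-\lambda^2t^2)$ is negative at $\lambda=0.15$ and at $\lambda=0.31$, so it is negative in between.
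Then \eqref{eq:gamma} gives $\Gamma(t)\le(1-h)^2+1.4h^2$.
The right side is convex in $h$ and equals $0.74144$ at $h_0$ and $0.594$ at $h_1$, so it is less than $3/4$ throughout.
\end{IEEEproof}

\begin{LS}
\lemsixtext
\end{LS}
\begin{IEEEproof}
The entry $v_x$ will depend only on the sequence of run lengths of $x$, up to reversal.
The values of $24v_x$ are as follows.
\begin{center}
\begin{tabular}{lr|lr|lr|lr}
6 & 24 & 141 & $-24$ & 3111 & $-14$ & 1221 & $-24$\\
51 & 18 & 321 & 24 & 1311 & 21 & 21111 & $-7$\\
42 & 22 & 231 & $-24$ & 2211 & $-8$ & 12111 & 15\\
33 & $-24$ & 312 & $-6$ & 2121 & 1 & 11211 & 6\\
411 & $-24$ & 222 & 24 & 2112 & 24 & 111111 & $-11$
\end{tabular}
\end{center}
The eight palindromic classes contain two strings each, and their values sum to $-5$.
The other twelve contain four strings each, and their values sum to $18$.
Thus $\one^Tv=(72-10)/24=31/12$.

An insertion lengthens a run, adds a run of length one at either end, or replaces a run of length $i+j$ by runs of lengths $i,1,j$.
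For each of the ten classes of outputs, the following table lists the classes of the seven inputs that can produce it.
\begin{center}
\footnotesize
\begin{tabular}{l|l}
5 & 6, 51, 51, 411, 411, 312, 312\\
41 & 51, 42, 411, 141, 3111, 1311, 2121\\
32 & 42, 33, 321, 231, 3111, 2211, 2112\\
311 & 411, 321, 312, 3111, 1311, 21111, 11211\\
131 & 141, 231, 231, 1311, 1311, 12111, 12111\\
221 & 321, 231, 222, 2211, 1221, 21111, 12111\\
212 & 312, 312, 222, 2121, 2121, 21111, 21111\\
2111 & 3111, 2211, 2121, 2112, 21111, 12111, 111111\\
1211 & 1311, 2211, 2121, 1221, 12111, 11211, 111111\\
11111 & 21111, 21111, 12111, 12111, 11211, 111111, 111111
\end{tabular}
\end{center}
In each row the seven values sum to zero, so $A_6^Tv=\zero$.
\end{IEEEproof}

\end{document}
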